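\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{Domination versus Packing\\ in Planar and $K_5$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cames van Batenburg recently proved that the domination number of a planar graph is at most $5$ times its packing number. He left open whether the factor $5$ can be lowered, and asked whether it also suffices for graphs without a $K_5$ minor, for which the best known factor was $31$.

We answer both questions by proving $\gamma(G)\leq 4\rho(G)$ for every graph $G$ without a $K_5$ minor. The optimal factor for both classes therefore lies between $3$ and $4$.
\end{abstract}

\section{Introduction}\label{section1}

The domination number $\gamma(G)$ of a graph $G$ is the least number of closed neighborhoods that cover its vertex set, and the packing number $\rho(G)$ is the largest number of pairwise disjoint closed neighborhoods. Clearly, $\rho(G)\leq\gamma(G)$. The ratio $\gamma(G)/\rho(G)$ is unbounded in general, but it is bounded in every proper minor-closed class \cite{bomo,bous}.

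For planar graphs, B\"ohme and Mohar \cite{bomo} proved $\gamma(G)\leq 20\rho(G)-9$. The factor was lowered to $10$ by Bonamy, Csik\'os, Gujgiczer, and Yuditsky \cite{bcgy}, and to $7$ by D\'ucz and Gujgiczer \cite{dugu}. The best bounds so far for the two classes in our title are the following. The second is deduced in \cite{cames} from a result on excluded complete bipartite minors.

\begin{theorem}[Cames van Batenburg \cite{cames}]\label{theoremc}
If $G$ is planar, then $\gamma(G)\leq 5\rho(G)$.
\end{theorem}

\begin{theorem}[B\"ohme and Mohar \cite{bomo}]\label{theorembm}
If $G$ has no $K_5$ minor, then $\gamma(G)\leq 31\rho(G)$.
\end{theorem}

MacGillivray and Seyffarth \cite{mase} found a planar graph with $\gamma=3$ and $\rho=1$, and D\'ucz and Gujgiczer \cite{dugu} conjectured that $3$ is the right factor for planar graphs. Two problems are raised in \cite[Section 4.1]{cames}: to get below $5$ for planar graphs, and to decide whether the optimal factor for $K_5$-minor-free graphs is at most $5$. We solve both.

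For a set $X$ of vertices of $G$, let $\gamma_X(G)$ be the least order of a set $D\subseteq V(G)$ with $X\subseteq N[D]$. Let $\rho_X(G)$ be the largest order of a {\it packing} in $X$, that is, of a subset of $X$ whose elements have pairwise disjoint closed neighborhoods. These refinements go back to \cite{bcgy,dugu}, and we use them in the form given in \cite{cames}.

\begin{theorem}\label{theorem1}
If $G$ has no $K_5$ minor and $X\subseteq V(G)$, then $\gamma_X(G)\leq 4\rho_X(G)$. In particular,
$$\gamma(G)\leq 4\rho(G).$$
\end{theorem}
Theorem \ref{theorem1} improves Theorems \ref{theoremc} and \ref{theorembm}. It does not reach the conjectured factor $3$, and the exact factor remains open for both classes.

The edge deletion in Lemma \ref{lemma2} and our first discharging rule are adapted from \cite{cames}. To these we add a reduction that identifies two vertices. It is modeled on vertex folding for vertex covers \cite{chkaji}, and it lifts a dominating set through the identified vertex at the cost of one more vertex, as is done for contracted edges in \cite{aldara}. The remaining discharging rules show that a reduction is always available. The next section contains the proof.

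\section{Results}\label{section2}

All graphs are finite and simple. Let $N^2[x]$ be the set of vertices at distance at most $2$ from $x$.

An {\it instance} $(G,X,R)$ consists of a graph $G$ and sets $R\subseteq X\subseteq V(G)$. The vertices in $X$ are {\it black}, the others are {\it white}, and those in $R$ are {\it roots}. Roots are only needed for the step from planar to $K_5$-minor-free graphs. For $x\in X\setminus R$ and $A\subseteq V(G)$, let
$$Y(x,A)=(N^2[x]\cap X)\setminus N[A].$$
The set $A$ {\it reduces} $x$ if $N(x)\cap R\subseteq A$ and
\begin{itemize}
\item $|A|\leq 4$ and $Y(x,A)=\emptyset$, or
\item $|A|\leq 3$ and $|Y(x,A)|\leq 2$.
\end{itemize}
The instance is {\it irreducible} if no set reduces a vertex in $X\setminus R$. In this case every $x\in X\setminus R$ has degree at least $5$, since otherwise $N(x)$, or $\{x\}$ if $x$ is isolated, reduces $x$.

\begin{lemma}\label{lemma1}
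Let ${\cal G}$ be a minor-closed class of graphs. If no instance $(G,X,\emptyset)$ with $G\in{\cal G}$ and $X\neq\emptyset$ is irreducible, then $\gamma_X(G)\leq 4\rho_X(G)$ for all $G\in{\cal G}$ and $X\subseteq V(G)$.
\end{lemma}
{\it Proof:} We use induction on $|X|$, the case $X=\emptyset$ being trivial. Let $A$ reduce $x$, and let $Y=Y(x,A)$. If $Y$ is non-empty and lies in the closed neighborhood of one vertex, then we add that vertex to $A$. Hence, we may assume that $Y=\emptyset$, or that $|A|\leq 3$ and $Y=\{y,y'\}$ with $N[y]\cap N[y']=\emptyset$. Let $X_0=X\setminus N[A]$. Note that $X_0\cap N^2[x]=Y$.

If $Y=\emptyset$, then $x$ extends every packing in $X_0$, and induction yields
$$\gamma_X(G)\leq\gamma_{X_0}(G)+4\leq 4\rho_{X_0}(G)+4\leq 4\rho_X(G).$$

Now, let $Y=\{y,y'\}$. There is a path between $y$ and $y'$ whose set $I$ of inner vertices lies in $N[x]$. Since $N[I]\cap X_0\subseteq Y$, the set $I$ is disjoint from $X_0$ and has no neighbor in $X_0\setminus Y$. Let $G'$ arise from $G-I$ by identifying $y$ and $y'$ to a vertex $y^*$, and let $X'=(X_0\setminus Y)\cup\{y^*\}$. The graph $G'$ is a minor of $G$, and $|X'|<|X|$.

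Let $D'$ dominate $X'$ in $G'$. If $y^*\in D'$, then we replace $y^*$ by $y$ and $y'$. Otherwise, $D'$ dominates one of $y$ and $y'$ in $G$, and we add the other one. Adding $A$ as well, we obtain $\gamma_X(G)\leq\gamma_{X'}(G')+4$.

Let $P'$ be a packing in $X'$. If a vertex of $X_0\setminus Y$ and another vertex of $X_0$ have intersecting closed neighborhoods in $G$, then these intersect outside of $I$, and the same holds for their images in $G'$. Hence, replacing $y^*$ by $y$ and $y'$ if $y^*\in P'$, and adding $x$ otherwise, yields a packing in $X$. Thus, $\rho_X(G)\geq\rho_{X'}(G')+1$, and induction completes the proof. $\Box$

\medskip

\noindent An instance is {\it lean} if the white vertices form an independent set, none of them is isolated, and, for every white vertex $c$ and every $x\in N(c)$, there is some $y\in N(c)\setminus N[x]$ with $N(x)\cap N(y)=\{c\}$ and $\{x,y\}\not\subseteq R$.

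\begin{lemma}\label{lemma2}
Every irreducible instance can be turned into an irreducible lean instance whose roots form an independent set by deleting edges and white vertices.
\end{lemma}
{\it Proof:} If deleting an edge between two roots removes a vertex from $N^2[x]$ for some $x\in X\setminus R$, then, in $G$, this vertex is dominated by $N(x)\cap R$. Hence, this deletion preserves irreducibility. So does every deletion of an isolated white vertex, or of an edge with a white end, that leaves all sets $N^2[x]\cap X$ with $x\in X\setminus R$ unchanged. When no such deletion is possible, the instance is lean. $\Box$

\medskip

\noindent The next lemma is the core of the proof.

\begin{lemma}\label{lemma3}
If $(G,X,R)$ is an irreducible lean instance, and $G$ is a connected plane graph of minimum degree at least $2$, then $\sum_{r\in R}(8-d(r))\geq 16$.
\end{lemma}
{\it Proof:} Every face of length at most $5$ is bounded by a cycle. A {\it corner} $yuy'$ at $u$ consists of two consecutive edges $yu$ and $uy'$ of the boundary walk of a face. Its {\it weight} is $1$, $2$, or $3$ if the face has length $3$, $4$, or at least $5$, respectively. Corners of weight $1$ are {\it triangular}. An edge is {\it closed} if the faces on both of its sides are triangles, and {\it open} otherwise. We always list the neighbors of a vertex in cyclic order, in either direction. For $k\in\{5,6,7\}$, a {\it $k$-vertex} is a vertex of degree $k$ in $X\setminus R$.

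The {\it type} of a white vertex $c$ is the cyclic sequence of the weights of the corners at $c$, and $W(c)$ is their sum. We place the neighbors of $c$ on a circle of length $W(c)$, using these weights as distances. Two of them are {\it opposite} if both arcs between them have length at least $3$. Two neighbors that are not opposite are adjacent or have a common neighbor other than $c$. Since the instance is lean, every neighbor of $c$ has an opposite one. Hence, $W(c)\geq 6$, and the possible types with $W(c)\leq 7$ are
$$\begin{array}{ll}
W(c)=6: & (3,3),\ (1,2,1,2),\ (1^6),\\
W(c)=7: & (1,3,3),\ (1,2,1,3),\ (1,2,2,2),\ (1,1,1,2,2),\ (1,1,2,1,2),\ (1^5,2),\ (1^7),
\end{array}$$
where exponents denote repetition. A {\it link} is a white vertex of type $(3,3)$, and its two neighbors are its {\it ends}. A {\it hub} is a root, a black vertex of degree at least $7$, or a white vertex of type $(1^7)$.

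A face of length $5$ with two white vertices is {\it special}. Its boundary is $zcyy'c'$, where $c$ and $c'$ are white, and we call $z$ its {\it apex}. Note that it has no three consecutive black vertices. It is {\it double} if $c$ and $c'$ are both links, and {\it single} if one of them is a link and the other has $W=7$.

If $u^-,u,u^+$ are consecutive neighbors of $x\in X\setminus R$, then let
$$F(x,u)=(N[u]\cap X)\setminus (N[u^-]\cup N[u^+]).$$
Let $f(x,u)=\min\{2,|F(x,u)|\}$ if $u\notin R$, and $f(x,u)=2$ if $u\in R$. If $u$ is a link, then $f(x,u)=1$. The neighbors of a $6$-vertex form two {\it triples} of pairwise non-consecutive neighbors.

\begin{claim}\label{claim1}
Let $x\in X\setminus R$.
\begin{enumerate}[(i)]
\item If $x$ is a $5$-vertex, then $f(x,u)\geq 1$ for every neighbor $u$, and $f(x,u)+f(x,u')\geq 3$ for non-consecutive neighbors $u$ and $u'$. Hence, $\sum_u f(x,u)\geq 8$. If one neighbor is a link, then $f(x,u)=2$ for the other four.
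\item If $x$ is a $6$-vertex, then, in each triple, the values $f(x,u)$ have sum at least $3$, and at most one of them is $0$.
\item Let $u_1,u_2,u_3,u_4$ be consecutive neighbors of $x$. If all other neighbors are links, and some vertex $y$ dominates their ends other than $x$, then $f(x,u_i)\geq 1$ for every $i$, and $f(x,u_i)+f(x,u_{i+2})\geq 3$ for $i\in\{1,2\}$.
\end{enumerate}
\end{claim}
{\it Proof of Claim \ref{claim1}:} If $U$ is a set of pairwise non-consecutive neighbors of $x$, then
$$Y(x,N(x)\setminus U)\subseteq\bigcup_{u\in U}F(x,u).$$
The same holds if $U$ consists of a link and one further neighbor. Irreducibility now gives (i), using $|U|\in\{1,2\}$, and (ii), using $|U|\in\{2,3\}$. For (iii), we argue as for (i) with $\{y,u_1,u_2,u_3,u_4\}$ in place of $N(x)$. $\Box$

\medskip

\noindent A pair $(z,c)$ is {\it exceptional} if $z$ is a $6$-vertex, $c$ has type $(1,3,3)$, and $c$ lies on two single faces with apex $z$.

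\begin{claim}\label{claim2}
\begin{enumerate}[(i)]
\item No $5$-vertex is the apex of a single or double face.
\item A $6$-vertex is the apex of at most one double face.
\item If $(z,c)$ is exceptional, and $c_1,c,c_2,u_1,u_2,u_3$ are the neighbors of $z$, then $f(z,u_i)=2$ for every $i$.
\end{enumerate}
\end{claim}
{\it Proof of Claim \ref{claim2}:} (i) Let $zcyy'c'$ be such a face, where $c$ is a link. The type of $c'$ is $(3,3)$, $(1,3,3)$, or $(1,2,1,3)$, which implies $N(c)\cup N(c')\subseteq N[y']\cup N[z]$. If $z$ is a $5$-vertex, then $(N(z)\setminus\{c,c'\})\cup\{y'\}$ reduces $z$.

(ii) Two double faces with apex $z$ contain either three links whose other ends are dominated by one vertex, or four links whose other ends are dominated by two vertices. Replacing the links in $N(z)$ by these vertices yields a set that reduces $z$.

(iii) Let the two faces be $zc_1y_1a_1c$ and $zc_2y_2a_2c$. The vertex $a_1$ is adjacent to $y_1$ and $a_2$. For $A=\{a_1,u_1,u_2,u_3\}\setminus\{u_i\}$, we obtain $Y(z,A)\subseteq\{y_2\}\cup F(z,u_i)$, which implies the statement. $\Box$

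\medskip

\noindent We give every vertex $v$ the charge $8(d(v)-6)$, and every face of length $\ell$ the charge $16(\ell-3)$. By Euler's formula, the total charge is $-96$. The faces send charge as follows.

\begin{itemize}
\item[(R1)] For every corner of weight $j$ at a white vertex $c$, the face of this corner sends $8(j-1)$ to $c$.
\item[(R2)] Let $yuy'$ be a non-triangular corner of a face $\varphi$, read in either direction, such that $u$ and $y'$ are black. Let $t,y,y',t'$ be consecutive neighbors of $u$.
\begin{enumerate}[(a)]
\item $\varphi$ sends $1$ to $y'$.
\item If $y$ is not a link, then $\varphi$ sends $1$ to $t$. However, if $\varphi$ has length $4$, $y$ is white, $t$ is black, and $tuy$ is not triangular, then this unit goes to $t'$ instead.
\item If $\varphi$ has length at least $5$ and is not special, then it sends a further $1$, to $y'$ if $y$ is black, and to $t'$ if $y$ is white.
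\end{enumerate}
\end{itemize}
We say that the charge in (R2) is sent {\it via $u$}. Let $h(x,u)$ be the total that $x$ receives via $u$, which is $0$ if $u$ is white. By (R2a),
\begin{equation}\label{e1}
\mbox{$h(x,u)\geq 1$ for every open edge $xu$ with two black ends.}
\end{equation}
For $x\in X\setminus R$ and $u\in N(x)$, we define $b(x,u)$ as follows.
\begin{itemize}
\item If $u$ is a $5$-vertex, then $b(x,u)=h(x,u)$.
\item If $u$ is a $6$-vertex or a hub, then $b(x,u)=h(x,u)+1$.
\item If $u$ is white and not a hub, then $b(x,u)=2$ if $W(u)\geq 8$, or two neighbors of $u$ are opposite to $x$, or the two corners at $u$ that follow $x$ in some direction both have weight $2$. Otherwise, $b(x,u)=1$.
\end{itemize}
The {\it demand} of a $6$-vertex $x$ is $4$ if $x$ is the apex of a double face, and $3$ otherwise. A triple of $x$ is {\it deficient} if the sum of its values $b(x,u)$ is less than the demand. The vertices send charge as follows.

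\begin{itemize}
\item[(R3)] Every $6$-vertex and every hub sends $1$ to every adjacent $5$-vertex.
\item[(R4)] A hub $v$ sends a further $1$ to a neighbor $x$ with $h(x,v)=0$ if $x$ is a $5$-vertex, or if $x$ is a $6$-vertex whose triple containing $v$ is deficient.
\item[(R5)] A white vertex $c$ that is not a hub sends $b(x,c)$ to every adjacent $5$-vertex $x$, and $b(x,c)-1$ to every adjacent $6$-vertex $x$. However, it sends nothing to $x$ in two cases: if $(x,c)$ is exceptional; and if $W(c)=6$, $x$ is a $5$-vertex, and every other neighbor $u$ of $x$ is a hub or satisfies $b(x,u)\geq 2$.
\item[(R6)] For every corner of weight $3$ at a white vertex $c$ that is not a link, $c$ sends $3$ to the face of this corner if the face is special and contains a link, and $2$ otherwise. The apex of a double face sends $2$ to that face.
\end{itemize}
We will show that only roots can end with negative charge.

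\begin{claim}\label{claim3}
If $x\in X\setminus R$, and $u\in N(x)$ is not a hub, then $f(x,u)\leq b(x,u)$.
\end{claim}
{\it Proof of Claim \ref{claim3}:} If $u$ is white, then every vertex in $F(x,u)$ is opposite to $x$, and the statement follows. Now, let $u$ be a $5$- or $6$-vertex, and let $x,y_1,y_2$ be consecutive neighbors of $u$. Let $\sigma$ be the amount that $x$ receives from the corners $xuy_1$ and $y_1uy_2$. We show that
\begin{equation}\label{e2}
\sigma\geq |F(x,u)\cap\{y_1,y_2\}|,\quad\mbox{and}\quad\sigma\geq 2\ \mbox{ if }y_1\in F(x,u).
\end{equation}
If $xuy_1$ is triangular, then $y_1\in\{u^-,u^+\}$. In this case, $y_2\in F(x,u)$ requires that $y_2$ is black and $y_1uy_2$ is not triangular, and then $x$ receives $1$ by (R2b). If $xuy_1$ is not triangular, then $x$ receives $1$ by (R2a). If, in addition, $y_1\in F(x,u)$, then $y_1$ is black and the corner has weight $3$, so $x$ receives another $1$ by (R2c). This proves (\ref{e2}).

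Applying (\ref{e2}) in both directions accounts for all neighbors of $u$ in $F(x,u)$, except for at most one if $u$ is a $6$-vertex. Finally, if $u\in F(x,u)$, then neither face at $xu$ is a triangle, and (R2a) gives $h(x,u)\geq 2$. $\Box$

\begin{claim}\label{claim4}
Every face, every $5$-vertex, and every $6$-vertex ends with non-negative charge.
\end{claim}
{\it Proof of Claim \ref{claim4}:} Triangles send nothing. To a face of length $\ell\geq 4$ with $\omega\leq\ell/2$ corners at white vertices, (R2) applies $2(\ell-2\omega)$ times. If $\ell=4$, then the face sends at most $8\omega+4(4-2\omega)=16$. If $\ell\geq 5$, then it sends at most $16\omega+6(\ell-2\omega)=6\ell+4\omega$, which is at most $16(\ell-3)$ if $\ell\geq 6$ or $\omega=0$. If $\ell=5$ and $\omega=1$, then this estimate exceeds the charge by $2$, but the face either saves $2$ in (R2b) or receives $2$ by (R6). A special face with $j$ links sends $32$ by (R1) and $4-j$ by (R2), and it receives $4-j$ by (R6).

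A $5$-vertex $x$ starts with $-8$ and sends nothing, by Claim \ref{claim2}(i). From or via a neighbor $u$, it receives at least $2$ if $u$ is a hub, and $b(x,u)$ otherwise, unless the second exception in (R5) applies. If it applies, then the other four neighbors contribute at least $8$. If it does not, then $x$ receives at least $8$ by Claims \ref{claim1}(i) and \ref{claim3}.

Now, let $x$ be a $6$-vertex of demand $\theta$. Apart from (R4), (R6), and exceptional pairs, its net gain from or via a neighbor $u$ is $b(x,u)-1$. By Claim \ref{claim2}(ii), it sends $2(\theta-3)$ by (R6). By Claim \ref{claim1}(ii) and (iii), in each triple the values $f(x,u)$ have sum at least $\theta$, and at least $\theta-1$ of them are positive. Hence, the values $b(x,u)$ have sum at least $\theta-1$. If the triple is deficient, then, by Claim \ref{claim3}, it contains a hub $v$ with $b(x,v)=1$, which sends the missing unit by (R4).

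It remains to consider an exceptional pair $(x,c)$, through which $x$ loses $1$. In the notation of Claim \ref{claim2}(iii), none of $u_1,u_2,u_3$ is a link. Hence, $\theta=3$, and $x$ is in no other exceptional pair. The values $b(x,u)$ in the triple $\{c,u_1,u_3\}$ have sum at least $2+1+1$, which compensates for the loss. $\Box$

\begin{claim}\label{claim5}
Every white vertex $c$ that is not a hub ends with non-negative charge.
\end{claim}
{\it Proof of Claim \ref{claim5}:} After (R1), the charge of $c$ is $8(W(c)-6)$. If $W(c)\geq 8$, and $j$ corners at $c$ have weight $3$, then $c$ sends at most $2d(c)+3j\leq 2W(c)\leq 8(W(c)-6)$. Three cases remain.

\medskip

\noindent {\bf Case 1} {\it $W(c)=7$, and the type of $c$ is not $(1^5,2)$.}

\medskip

\noindent For the types $(1,3,3)$, $(1,2,1,3)$, $(1,2,2,2)$, $(1,1,1,2,2)$, and $(1,1,2,1,2)$, the sum of the values $b(x,c)$ is at most $4$, $6$, $8$, $8$, and $8$, respectively. Here and in Case 2, we include roots $x$ in the sum, with $b(x,c)$ given by the same definition. Together with $2$ for each corner of weight $3$, this amounts to at most $8$. Each single face containing $c$ costs $1$ more. By Claim \ref{claim2}(i), its apex is not a $5$-vertex, which saves at least $1$ in (R5). If two single faces containing $c$ have the same apex $z$, then $z$ is a hub or $(z,c)$ is exceptional, which saves $b(z,c)=2$.

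\medskip

\noindent {\bf Case 2} {\it $c$ has type $(1^5,2)$.}

\medskip

\noindent Let $x_0,\ldots,x_5$ be the neighbors of $c$, where $cx_0px_5$ is a face. The values $b(x_i,c)$ have sum $10$. Suppose that $c$ ends with negative charge. Every neighbor that is not a $5$-vertex saves at least $1$. Hence, by symmetry, $x_0$, $x_1$, and $x_2$ are $5$-vertices via which $c$ receives nothing.

Let $x_1,c,p,q,w$ be the neighbors of $x_0$. By (R2b), if $q$ is black, then $px_0q$ is triangular, and if $w$ is black, then $x_1x_0w$ is triangular. The same holds for $x_2$ with $x_3$ in place of $p$. Since $p$ and $x_3$ dominate $x_0,x_2,x_3,x_4,x_5$, the set $(N(x_1)\setminus\{x_0,c,x_2\})\cup\{p,x_3\}$ reduces $x_1$, which is a contradiction.

\medskip

\noindent {\bf Case 3} {\it $W(c)=6$.}

\medskip

\noindent Let $c$ send charge to $x$. The amount is $1$, and $x$ is a $5$-vertex with a neighbor $u\neq c$ that is not a hub and satisfies $b(x,u)\leq 1$. By Claims \ref{claim1}(i) and \ref{claim3}, $c$ is not a link, and $c$ and $u$ are consecutive neighbors of $x$. If $cxu$ is triangular, then let $x,c,p$ be consecutive neighbors of $u$. Otherwise, let $xcpu$ be the face of this corner. In both cases, $p$ is adjacent to $u$ and to the neighbor of $c$ opposite to $x$. Therefore, $A=(N(x)\setminus\{c,u\})\cup\{p\}$ dominates $N(c)\cup\{u\}$. Since $A$ does not reduce $x$, some black neighbor $q$ of $u$ is not in $N[A]$. Note that $q\in F(x,u)$.

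Suppose that $cxu$ has weight $2$. If $u$ is white, then $b(x,u)=1$ and the list of types imply that the corner at $u$ following $xup$ is triangular, and that it leads to the only neighbor opposite to $x$. This neighbor is $q$, but $q$ is not adjacent to $p$. If $u$ is black, then, by (\ref{e1}), $u$ is a $5$-vertex, and $x$ receives nothing via $u$ except for the unit from $xup$. By (\ref{e2}), $x,p,q$ are consecutive neighbors of $u$. Since $p$ and $q$ are black and non-adjacent, $x$ receives a second unit by (R2b). In both cases, we have a contradiction.

Hence, $cxu$ is triangular, and $u$ is a $5$- or $6$-vertex. By (\ref{e2}) and $b(x,u)\leq 1$, the vertices $x,c,p,q$ are consecutive neighbors of $u$. The corner $puq$ is not triangular, and $p$ is not a link, because it lies on a face of length at most $4$. Thus, $c$ receives $1$ from this corner by (R2b). The directed corner $puq$ determines $x$, so $c$ receives at least as much as it sends. $\Box$

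\medskip

\noindent Now, let $v$ be a hub. The {\it cost} $\kappa(u)$ of a neighbor $u$ of $v$ is the amount that $v$ sends to $u$, minus $h(v,u)$. We have $\kappa(u)\leq 2$. By (\ref{e1}), $\kappa(u)>0$ implies that $u$ is a $5$- or $6$-vertex and that $vu$ is closed. We call $u$ {\it costly} if $\kappa(u)=2$. In this case, $u$ is a $5$-vertex and $h(v,u)=0$.

\begin{claim}\label{claim6}
Let $x,u,p$ be consecutive neighbors of a hub $v$ of degree $7$. If $x$ is costly and $\kappa(u)>0$, then $f(x,u)\leq 1$, and $p$ is not costly.
\end{claim}
{\it Proof of Claim \ref{claim6}:} Let $v,u,w',w''$ be consecutive neighbors of $x$. Since $vx$ is closed, $N[x]\setminus N[v]\subseteq\{w',w''\}$. Let $v,x,w$ be consecutive neighbors of $u$. The corners $uxw'$ and $xuw$ belong to the same face $\varphi$. By $h(v,x)=0$ and (R2b),
\begin{equation}\label{e3}
\mbox{$w'$ is white, or $\varphi$ is a triangle and $w'=w$.}
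\end{equation}

\noindent {\bf Case 1} {\it $u$ is a $5$-vertex with neighbors $x,v,p,q,w$.}

\medskip

\noindent We have $F(x,u)\subseteq\{q,w\}$. If $w\in F(x,u)$, then $\varphi$ has length at least $5$ and is not special. By (\ref{e3}) and (R2c), it sends $1$ to $v$ via $x$, which is impossible. Hence, $f(x,u)\leq 1$. By (\ref{e3}), we also have $F(u,x)\subseteq\{w''\}$. If $p$ is costly, then symmetry yields $f(u,x)+f(u,p)\leq 2$, contradicting Claim \ref{claim1}(i).

\medskip

\noindent {\bf Case 2} {\it $u$ is a $6$-vertex with neighbors $x,v,p,q,r,w$.}

\medskip

\noindent Since $\kappa(u)>0$, the triple $\{v,q,w\}$ is deficient, and $b(u,v)=1$. If $u$ has demand $3$, then $\{b(u,q),b(u,w)\}=\{0,1\}$. If $u$ has demand $4$, then $b(u,q)=b(u,w)=1$. We first exclude the following two situations.
\begin{itemize}
\item {\it $u$ has demand $3$, $b(u,q)=0$, and $w$ is not a hub.} Here $F(u,q)=\emptyset$. Let $A=\{v,p,r\}$.
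\item {\it $u$ has demand $4$.} The links of the double face with apex $u$ are $r$ and one of $q$ and $w$. The edges $uq$ and $uw$ are open, so, by (\ref{e1}), neither $q$ nor $w$ is a hub. Let $A=\{v,p,y\}$, where $y$ dominates the other ends of the two links. If $w$ is a link of this face, then $w'$ is white by (\ref{e3}), and $Y(u,A)\subseteq F(u,q)\cup\{w''\}$, so $A$ reduces $u$. Hence, the two links are $q$ and $r$.
\end{itemize}
In both situations, $f(u,w)\leq b(u,w)=1$ and $Y(u,A)\subseteq F(u,w)\cup\{w',w''\}$. Since $A$ does not reduce $u$, we obtain $F(u,w)=\{t\}$ and $Y(u,A)=\{t,w',w''\}$ for some vertex $t$. By (\ref{e3}), $\varphi$ is a triangle, and $w=w'$ is black. The corner $ruw$ is not triangular, because $r$ is a link, or $r\in A$ and $w\notin N[A]$. Hence, $w$ is a $5$-vertex, and the unit sent by the face of $ruw$ according to (R2a) is all that $u$ receives via $w$.

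Let $u,x,s$ be consecutive neighbors of $w$, and let $\psi$ be the face containing the corners $w''xw$ and $xws$. Since $A\cup\{w\}$ does not reduce $u$, the vertices $w$ and $w''$ are not adjacent. So $\psi$ is not a triangle, and, as $w'',x,w$ are black, it is not special. Since $\psi$ sends nothing to $u$ via $w$, (R2b) implies that $s$ is white, and then (R2c) implies that $\psi$ has length $4$. By (\ref{e2}), $t$ is not next to $u$ among the neighbors of $w$, so $u,x,s,t$ are consecutive. The corner $tws$ is triangular, since otherwise the exception in (R2b) would direct a unit to $u$. Now, $s$ is adjacent to $t$, $w$, and $w''$, and $A\cup\{s\}$ reduces $u$. This excludes both situations.

It follows that $u$ has demand $3$, and that $w$ is a $5$-vertex or a hub with $h(u,w)=0$. Hence, $uw$ is closed, which implies $F(x,u)\subseteq\{q\}$ and $f(x,u)\leq 1$.

Suppose that $p$ is costly. By symmetry, we may assume that $b(u,q)=0$. Then $q$ is a $5$-vertex, $h(u,q)=0$, and $uq$ is closed. Let $r,u,p,s',s''$ be the neighbors of $q$, and let $v,u,q,q'$ be consecutive neighbors of $p$. The vertices $v$ and $r$ dominate $N[u]\cup N[p]$, except possibly for $q'$. If $q'$ is black, then the face containing $q'pq$ and $pqs'$ is not special. It has length at most $4$, since otherwise it would send $1$ to $u$ via $q$, by (R2b) if $s'$ is black, and by (R2c) if $s'$ is white. Thus, $q'$ is white or belongs to $N[s']$, and $\{v,r,s',s''\}$ reduces $q$, which is a contradiction. $\Box$

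\begin{claim}\label{claim7}
Every hub $v$ ends with charge at least $6d(v)-48$. If $v$ is not a root, then it ends with non-negative charge.
\end{claim}
{\it Proof of Claim \ref{claim7}:} Let $v$ be the apex of $k$ double faces. For a link $u$ adjacent to $v$, let $\kappa'(u)\leq 2$ be the number of these faces that contain $u$. For every other neighbor $u$, let $\kappa'(u)=\kappa(u)$. The final charge of $v$ is $8(d(v)-6)-K$, where
$$K=\sum_{u\in N(v)}\kappa(u)+2k=\sum_{u\in N(v)}\kappa'(u)\leq 2d(v).$$
This proves the first statement, and the second one for $d(v)\geq 8$. It remains to show $K\leq 8$ if $d(v)=7$ and $v\notin R$.

First, suppose that $\kappa'(u)\leq 1$ for every adjacent link $u$. Let $\alpha$ neighbors be costly, and let $\beta$ neighbors satisfy $\kappa'(u)\leq 0$, so that $K\leq 7+\alpha-\beta$. Let $u,x,u'$ be consecutive neighbors of $v$ such that $x$ is costly. As $vx$ is closed, $u$ and $u'$ are not links, and Claim \ref{claim1}(i) gives $f(x,u)+f(x,u')\geq 3$. By Claim \ref{claim6}, $\kappa'(u)\leq 0$ or $\kappa'(u')\leq 0$. Hence, $\alpha\leq 2\beta$. Since $\alpha+\beta\leq 7$, the inequality $K\geq 9$ forces $\alpha=4$ and $\beta=2$. In this case, six neighbors form two blocks of three consecutive neighbors, each with costly ends. The seventh neighbor has positive cost and lies between two costly ones, contradicting Claim \ref{claim6}.

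Next, suppose that $\kappa'(c_2)=2$ for a link $c_2$. Then $v$ is a $7$-vertex with neighbors $c_1,c_2,c_3,u_1,u_2,u_3,u_4$, where each $c_i$ is a link with ends $v$ and $y_i$, and $y_2$ is adjacent to $y_1$ and $y_3$. By Claim \ref{claim3}, $\kappa(u_i)\leq 2-f(v,u_i)$ for every $i$. Hence, Claim \ref{claim1}(iii) implies $K\leq 2+2k$. If $u_i$ and $u_{i+1}$ lie on a double face with apex $v$, then replacing them in $\{y_2,u_1,u_2,u_3,u_4\}$ by the other end of $u_i$ yields a set that reduces $v$. If the corners $c_3vu_1$ and $u_4vc_1$ both belong to double faces with apex $v$, then $\{y_1,y_3,u_2,u_3\}$ reduces $v$. Hence, $k\leq 3$ and $K\leq 8$. $\Box$

\medskip

\noindent By Claims \ref{claim4}, \ref{claim5}, and \ref{claim7}, we have $-96\geq\sum_{r\in R}(6d(r)-48)$, which completes the proof of Lemma \ref{lemma3}. $\Box$

\begin{lemma}\label{lemma4}
If $G$ is a plane graph, $R\subsetneq X\subseteq V(G)$, $|R|\leq 3$, and all vertices of $R$ lie on one face, then $(G,X,R)$ is not irreducible.
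\end{lemma}
{\it Proof:} Let $(G,X,R)$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Then $G$ is connected, and, by Lemma \ref{lemma2}, the instance is lean and $R$ is independent. Furthermore, $|X|\geq 5$, since otherwise $X$ reduces every vertex in $X\setminus R$.

Suppose that a root $r$ has only one neighbor $r'$. We delete $r$, and make $r'$ a black vertex and a root. The roots still lie on one face, and some black vertex is not a root. A set that reduces a vertex $x$ in the new instance contains $r'$ whenever $r\in N_G^2[x]$, so it also reduces $x$ in $(G,X,R)$. Thus, the new instance is a smaller counterexample. Hence, $G$ has minimum degree at least $2$, and Lemma \ref{lemma3} implies $|R|=3$.

We draw $G$ in a closed hemisphere such that it meets the equator exactly in $R$, and add its mirror image. This yields a lean instance on a connected plane graph $G_2$ with the same three roots. It is irreducible: if a set reduces a vertex of $G$ in $G_2$, then its image under the natural projection onto $G$ reduces that vertex in $G$. Every root has degree at least $4$ in $G_2$, which contradicts Lemma \ref{lemma3}. $\Box$

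\medskip

\noindent Let $V_8$ be the cubic triangle-free graph that arises from a cycle of length $8$ by joining antipodal vertices.

\begin{lemma}[Wagner \cite{wa}]\label{lemma5}
Every edge-maximal graph of order at least $4$ without a $K_5$ minor can be constructed recursively from plane triangulations and copies of $V_8$ by pasting along triangles and edges.
\end{lemma}
This formulation can be found in \cite[Section 7.3]{di}. We can now prove our main result.

\medskip

\noindent {\it Proof of Theorem \ref{theorem1}:} By Lemmas \ref{lemma1} and \ref{lemma2}, it suffices to derive a contradiction from an irreducible lean instance $(G,X,\emptyset)$ such that $X\neq\emptyset$ and $G$ has no $K_5$ minor. Such a graph has order at least $6$. Let $G^+$ be an edge-maximal graph without a $K_5$ minor that contains $G$ as a spanning subgraph.

A triangulation with a separating triangle arises by pasting two smaller triangulations. Hence, by Lemma \ref{lemma5}, $G^+$ has a tree-decomposition in which adjacent bags intersect in cliques of order $2$ or $3$, and every bag induces either $V_8$ or a triangulation in which every triangle bounds a face. We fix a top node of the tree. For a node $t$, let $B_t$ be its bag, and let $V_t$ be the union of the bags of $t$ and its descendants. Let $S_t$ be the intersection of $B_t$ with the bag of the parent of $t$, where $S_t=\emptyset$ for the top node. All neighbors of a vertex in $V_t\setminus S_t$ belong to $V_t$.

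Let $t$ be farthest from the top node such that $V_t\setminus S_t$ contains a black vertex. Every vertex in $C=V_t\setminus B_t$ belongs to $V_{t'}\setminus S_{t'}$ for a child $t'$ of $t$. Hence, it is white, and its neighbors, being black, belong to $S_{t'}$. Since the instance is lean, the neighborhoods of the vertices in $C$ are distinct cliques of order $2$ or $3$ in $G^+[B_t]$.

\medskip

\noindent {\bf Case 1} {\it $G^+[B_t]$ is $V_8$.}

\medskip

\noindent Let $x\in B_t\setminus S_t$ be black. For every neighbor of $x$ in $G$, there is an edge $xu$ of $V_8$ such that this neighbor is either $u$ or a vertex of $C$ with neighborhood $\{x,u\}$. Since the instance is lean, each of the three edges $xu$ accounts for at most one neighbor. Hence, $d_G(x)\leq 3$, which is a contradiction.

\medskip

\noindent {\bf Case 2} {\it $G^+[B_t]$ is a triangulation.}

\medskip

\noindent Let $H$ arise from $G[V_t]$ by deleting the vertices of $C$ whose neighborhood lies in $S_t$. We draw the remaining vertices of $C$ inside the corresponding faces, or alongside the corresponding edges, of $G^+[B_t]$. This shows that $H$ has a plane embedding with $S_t$ on one face. By Lemma \ref{lemma4}, some set $A$ reduces some vertex $x$ in the instance $(H,(X\cap V_t)\cup S_t,S_t)$.

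All neighbors of $x$ in $G$ belong to $H$. Those in $S_t$ belong to $A$, and the others have all their black neighbors in $H$. Hence, the set $Y(x,A)$ taken in $G$ is contained in the one taken in $H$. So $A$ reduces $x$ in $(G,X,\emptyset)$, and this contradiction completes the proof. $\Box$

\medskip

\noindent For $R=\emptyset$, the proof of Lemma \ref{lemma3} only needs a cellular embedding with negative total charge. In the projective plane this total is $-48$. Hence, by Lemmas \ref{lemma1} and \ref{lemma2}, the bound $\gamma(G)\leq 4\rho(G)$ also holds for every projective-planar graph $G$.

Together with the example from \cite{mase}, Theorem \ref{theorem1} places the optimal factors for planar and for $K_5$-minor-free graphs in the interval $[3,4]$. It would be interesting to know whether these two factors coincide.

\begin{thebibliography}{99}
\bibitem{aldara} J.D. Alvarado, S. Dantas, and D. Rautenbach, Dominating sets inducing large components in maximal outerplanar graphs, arXiv preprint, 2015.
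\bibitem{bomo} T. B\"ohme and B. Mohar, Domination, packing and excluded minors, Electron. J. Combin. 10 (2003) N9.
\bibitem{bcgy} M. Bonamy, M. Csik\'os, A. Gujgiczer, and Y. Yuditsky, On graph classes with constant domination-packing ratio, arXiv:2503.05562.
\bibitem{bous} N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret, W. Lochet, C. Muller, and F. Pirot, Packing and covering balls in graphs excluding a minor, Combinatorica 41 (2021) 299--318.
\bibitem{cames} W. Cames van Batenburg, Domination-packing ratio for planar and unit disk graphs, arXiv:2607.13424.
\bibitem{chkaji} J. Chen, I.A. Kanj, and W. Jia, Vertex cover: further observations and further improvements, J. Algorithms 41 (2001) 280--301.
\bibitem{di} R. Diestel, Graph Theory, 5th edition, Springer, 2017.
\bibitem{dugu} \'A. D\'ucz and A. Gujgiczer, Domination and packing in graphs, arXiv:2602.18402.
\bibitem{mase} G. MacGillivray and K. Seyffarth, Domination numbers of planar graphs, J. Graph Theory 22 (1996) 213--229.
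\bibitem{wa} K. Wagner, \"Uber eine Eigenschaft der ebenen Komplexe, Math. Ann. 114 (1937) 570--590.
\end{thebibliography}

\end{document}
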